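\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{Sharp Bernis inequalities and global weak solutions\\
for non-Newtonian thin films in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence of non-negative weak solutions to the doubly
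degenerate thin-film equation
\[
\partial_th+\dv\bigl(h^n|\nabla\Delta h|^{p-2}\nabla\Delta h\bigr)=0
\]
on a smooth bounded domain of $\R^d$, for $p>1$, $d<3p$,
$\frac{p-1}2<n<2p-1$, and all non-negative data in $H^1$. This carries the
one-dimensional existence theorem of Ansini and Giacomelli, with its whole
range of $n$, to the physical dimension $d=2$. General monotone fluxes of the
same growth are allowed, including those of shear-thinning Ellis and
Herschel--Bulkley films without slip. The solutions have zero contact angle
in an averaged sense and satisfy the energy identity.

The main estimate is Bernis' inequality
\[
\int h^{n-2p}|\nabla h|^{3p}+\int h^{n-p/2}|\Delta h|^{3p/2}
\le C\int h^n|\nabla\Delta h|^p ,
\]
with an additional mass term on non-convex domains. We prove it in every
dimension for $\frac{p-1}2<n<2p-1$. This range is optimal, and it enlarges the
known range already for $p=2$. The flux is identified by a one-sided comparison
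in which the mobility is kept as a non-negative weight. The same comparison
justifies the passage from smooth rheologies to a yield-stress law.
\end{abstract}

\noindent\textbf{Keywords:} thin-film equation; power-law fluid; Bernis
inequalities; weak solutions; monotonicity; yield stress.\\
\textbf{AMS subject classifications:} 35K35, 35K65, 35D30, 35A23, 76A05, 76A20.

\section{Introduction}

\subsection{From Newtonian lubrication to a nonlinear flux law}

In the lubrication approximation, the height $h\ge0$ of a viscous film driven
by surface tension obeys
\begin{equation}\label{eq:main}
\partial_th+\dv\F(h,\nabla\Delta h)=0 .
\end{equation}
For a Newtonian liquid, $\F(z,\xi)=z^n\xi$, and the no-slip condition gives
$n=3$. A moving contact line then dissipates energy at an infinite rate
\cite{HS}. One classical remedy is to let the viscosity decrease at high shear
rates \cite{WS,King}. A power-law rheology leads to
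\begin{equation}\label{eq:power}
\F(z,\xi)=z^n|\xi|^{p-2}\xi ,
\end{equation}
where $p>2$ means shear thinning and no slip corresponds to $n=p+1$. The surface
energy $E(h)=\frac12\int|\nabla h|^2$ formally satisfies
\[
\frac d{dt}E(h)=-\int h^n|\nabla\Delta h|^p .
\]
Ansini and Giacomelli \cite{AG} constructed solutions with zero contact angle
on a one-dimensional substrate, for $\frac{p-1}2<n<2p-1$. A real substrate is
two-dimensional. We settle the existence problem there.

\subsection{The obstruction and the comparison argument}

In one dimension, the energy estimate makes $h$ continuous in space and time,
and one can work on cylinders where the mobility is bounded from below. For
$d\ge2$ the energy does not give continuity. The Newtonian theory compensates
with entropy estimates \cite{DGG}, which do not carry over to $p\ne2$. In
addition, the flux is now nonlinear in a derivative that converges only weakly.

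Our starting point is the treatment of an active Cahn--Hilliard equation by
Mitrovi\'c, Novak and \v Sukurica \cite{MNS}. Their nonlinearity is a monotone
function of the highest derivative, multiplied by a non-negative weight that
depends on the solution. They leave the weight at the approximate solution,
compare only the highest derivatives, and handle the time derivative by
smoothing the limit. The slope of the monotone function never enters. For
\eqref{eq:main}, their inequality takes the form
\begin{equation}\label{eq:onesided}
\bigl(\F(h_j,\xi_j)-\F(h_j,\zeta)\bigr)\cdot(\xi_j-\zeta)\ge0 .
\end{equation}

In \cite{MNS}, a biharmonic term with constant coefficient provides coercivity
and makes the smoothing harmless. Here the weight multiplies the whole
principal part, and two further estimates are needed. The first is a one-sided
Bernis inequality, in which $\nabla\Delta h$ may be replaced by
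$\nabla\Delta h-b\nabla h$ for any $b\ge0$. It allows us to keep the
approximations positive with a convex potential of arbitrary steepness. The
second shows that smoothing converges in the degenerate norm
$\|h^{n/p}\nabla\Delta(\cdot)\|_{L^p}$.

\subsection{Main results and their scope}

Let $p>1$ and
\begin{equation}\label{eq:range}
\frac{p-1}2<n<2p-1 .
\end{equation}
\begin{enumerate}[(i)]
\item Theorem~\ref{thm:bernis} proves the Bernis inequalities in every
dimension, on every smooth bounded domain. They fail outside \eqref{eq:range}.
\item Theorem~\ref{thm:exist} gives a global weak solution of \eqref{eq:main}
for $d<3p$ and every non-negative $h_0\in H^1$. For $d\le3$ there is thus no
restriction on $p$. Every weak solution satisfies the energy identity. For
\eqref{eq:power}, the approximations converge strongly in the dissipation norm.
\item Theorem~\ref{thm:stab} shows that solutions are stable under convergence
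of the flux law. Corollary~\ref{cor:HB} applies this to the limit in which the
stress--strain relation develops a sign graph.
\end{enumerate}

\subsection{Comparison with earlier work}

The Newtonian theory begins with Bernis and Friedman \cite{BF} in one
dimension. Dal Passo, Garcke and Gr\"un \cite{DGG} treated higher dimensions by
entropy methods. The inequalities studied here are due to Bernis \cite{Bernis},
for $d=1$, $p=2$ and $\frac12<n<3$. Gr\"un \cite{G01} extended them to convex
domains, for
\[
p=2,\qquad 2-\sqrt{8/(8+d)}<n<3,
\]
and used them to construct solutions \cite{G04}. His lower endpoint exceeds
$1$, whereas Theorem~\ref{thm:bernis} reaches $\frac12$. Lienstromberg and Nik
\cite{LN} adapted Gr\"un's argument to $2\le p<\frac{19}3$, for convex domains
and a restricted interval of $n$. They name the existence of weak solutions as
a prospective application. Our proof also proceeds by integration by parts.
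Its new point is a combination of three identities that loses nothing on the
profile $h=x_1^2$.

For $p\neq2$, the existence theorems we know are one-dimensional
\cite{AG,GJL}. The use of a singular potential together with a time
discretisation appears in the work of Gladbach, Jansen and Lienstromberg
\cite{GJL}. The monotonicity method goes back to Minty \cite{Minty}. Smoothing
operators built from the wave equation come from Cheeger, Gromov and Taylor
\cite{CGT}.

\subsection{Outline}

Section~\ref{sec:model} fixes the setting and the notion of solution.
Section~\ref{sec:bernis} proves the Bernis inequalities.
Section~\ref{sec:exist} constructs solutions, and Section~\ref{sec:yield}
treats the yield-stress limit.

\section{Model and preliminaries}\label{sec:model}

\subsection{Setting and notation}

Let $\Omega\subset\R^d$ be a bounded connected domain with smooth boundary and
outer normal $\nu$, or the torus $(\R/\mathbb Z)^d$. On $\partial\Omega$ we
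impose $\partial_\nu h=0$ and zero normal flux. We write
$Q_T=(0,T)\times\Omega$, $p'=p/(p-1)$, $a_\pm=\max\{\pm a,0\}$, and
\[
\theta=\frac{n+p}{3p}\in(0,1).
\]
Integrals without a domain are over $\Omega$. For $x\in\Ob$ and small $\rho$,
the set $\Omega_\rho(x)=\Omega\cap B_\rho(x)$ is star-shaped with respect to a
ball of radius comparable to $\rho$. The scaled Poincar\'e and Morrey
inequalities therefore hold on it with uniform constants.

We assume \eqref{eq:range} throughout. Outside Section~\ref{sec:bernis} we also
assume $d<3p$, so that $W^{1,3p}(\Omega)$ embeds compactly in $C(\Ob)$.

\subsection{The family of flux laws}

\begin{assumption}\label{ass:F}
The map $\F:[0,\infty)\times\R^d\to\R^d$ is continuous and monotone in its
second variable, and $\F(z,0)=0$. For some $c_0,c_1>0$,
\[
\F(z,\xi)\cdot\xi\ge c_0z^n|\xi|^p-c_1(1+z),\qquad
|\F(z,\xi)|\le c_1z^{n/p}\bigl(z^n|\xi|^p+1+z\bigr)^{1/p'} .
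\]
\end{assumption}

In particular, $\F(z,\xi)\cdot\xi\ge0$ and $\F(0,\xi)=0$. The basic example is
\eqref{eq:power}. More generally, if the shear rate of the liquid is
$\psi(\sigma)$ at shear stress $\sigma$, the no-slip flux is
\begin{equation}\label{eq:lub}
\F(z,\xi)=\frac\xi{|\xi|}\int_0^zy\,\psi(y|\xi|)\,dy .
\end{equation}
Suppose that $\psi$ is continuous and non-decreasing, with $\psi(0)=0$ and
\[
c\sigma^{p-1}-C\le\psi(\sigma)\le C(1+\sigma^{p-1}).
\]
Then Assumption~\ref{ass:F} holds with $n=p+1$, and \eqref{eq:range} reduces to
$p>2$. This covers the Ellis law $\psi=\sigma+\sigma^{p-1}$ and the
Herschel--Bulkley law $\psi=(\sigma-\tau_0)_+^{p-1}$.

\subsection{Functional framework}

We call $h\ge0$ an \emph{admissible profile} if
$h^\theta\in W^{1,3p}(\Omega)$ and there is a function $v$, of class $W^{1,p}$
on a relative neighbourhood of each point of $\{x\in\Ob:h(x)>0\}$, such that
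\begin{equation}\label{eq:lap}
\int\nabla h\cdot\nabla\phi=-\int v\phi
\quad\text{for all }\phi\in C^1(\Ob)\text{ with support in }\{h>0\}.
\end{equation}
We then set $\nabla\Delta h=\nabla v$ on $\{h>0\}$ and $\nabla\Delta h=0$
elsewhere.

\begin{definition}[Weak solution]\label{def:sol}
A function $h\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ is a weak solution of
\eqref{eq:main} if $h(t)$ is an admissible profile for a.e.\ $t$,
\begin{equation}\label{eq:class}
\mathcal N_T(h):=\int_{Q_T}\bigl(|\nabla h^\theta|^{3p}
+h^n|\nabla\Delta h|^p\bigr)<\infty,
\end{equation}
and $J=\F(h,\nabla\Delta h)$ satisfies
\begin{equation}\label{eq:cont}
\int\bigl(h(t)-h(0)\bigr)\phi=\int_{Q_t}J\cdot\nabla\phi
\qquad\text{for all }t\le T,\ \phi\in C^\infty(\Ob).
\end{equation}
\end{definition}

Since $3p\theta=n+p$, the Poincar\'e and Morrey inequalities give
\begin{equation}\label{eq:W13p}
\|h\|_{W^{1,3p}}^{n+p}\le C\|h^\theta\|_{W^{1,3p}}^{3p}
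\le C\int|\nabla h^\theta|^{3p}+C\Bigl(\int h\Bigr)^{n+p}.
\end{equation}
By Assumption~\ref{ass:F}, the flux therefore has the form
\begin{equation}\label{eq:flux}
J=h^{n/p}\Lambda\in L^\varrho(Q_T),\qquad \Lambda\in L^{p'}(Q_T),\qquad
\frac1\varrho=\frac1{p'}+\frac n{p(n+p)}<1 .
\end{equation}
Condition \eqref{eq:class} also encodes a zero contact angle. For a.e.\ $t$,
\[
\frac1\eta\int_{\{0<h<\eta\}}|\nabla h|^{3p}
\le C\eta^{2p-1-n}\int|\nabla h^\theta|^{3p}\longrightarrow0
\qquad(\eta\downarrow0).
\]

We use the following case of the Aubin--Lions--Simon theorem \cite{Simon}. A
family that is bounded in $L^\infty(0,T;H^1)$, with time derivatives bounded in
$L^\varrho(0,T;(H^m)')$ for some $\varrho>1$ and $m\in\mathbb N$, is relatively
compact in $C([0,T];L^2)$.

\section{The Bernis inequalities in the optimal range}\label{sec:bernis}

\begin{theorem}[One-sided Bernis inequalities]\label{thm:bernis}
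Let $d\ge1$ and $p>1$, and assume \eqref{eq:range}. There is $C=C(n,p,\Omega)$
such that, for every positive $h\in C^3(\Ob)$ with $\partial_\nu h=0$ and every
measurable $b\ge0$,
\begin{multline}\label{eq:bernis}
\int h^{n-2p}|\nabla h|^{3p}
+\int_{\{\nabla h\ne0\}}h^{n-2p+2}|\nabla h|^{3p-4}|D^2h|^2
+\int h^{n-p/2}|\Delta h|^{3p/2}\\
\le C\int h^n|\nabla\Delta h-b\nabla h|^p+C\Bigl(\int h\Bigr)^{n+p}.
\end{multline}
If $\Omega$ is convex or the torus, the last term can be omitted and
$C=C(n,p,d)$. If $d<3p$ and $b$ is bounded, then $C^3(\Ob)$ can be replaced by
$W^{3,p}(\Omega)$.
\end{theorem}

\begin{proof}
Put $r=3p/2$, $k=r-2$ and $s=n-p/2$. The hypotheses become
\[
k>-\tfrac12,\qquad-\tfrac12<s<k+1 .
\]
Write
\[
v=\Delta h,\qquad A=D^2h,\qquad P=\frac{|\nabla h|^2}h,\qquad
\xi=\nabla v-b\nabla h .
\]
Where $P>0$, let $e=\nabla h/|\nabla h|$ and $\alpha=e\cdot Ae$. Integrands
containing $P^k$, $e$ or $\alpha$ are taken to be zero where $P=0$. With
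$\av f=\int h^sf$, set
\[
X=\av{P^r},\qquad Y=\av{P^k|A|^2},\qquad Z=\av{P^{k+1}\alpha},\qquad
V_\pm=\av{v_\pm^r}.
\]
The left side of \eqref{eq:bernis} is $\Sigma=X+Y+V_++V_-$. We may assume that
$D=\int h^n|\xi|^p$ is finite. All errors will be bounded by
\[
R=\int h^{s+1/2}(P+|v|)^{k+1/2}|\xi|+\mathcal B,\qquad
\mathcal B=\int_{\partial\Omega}h^{s+1}P^{k+1},
\]
where $\mathcal B$ is replaced by $0$ if $\Omega$ is convex or the torus. We
shall use
\begin{equation}\label{eq:basic}
\nabla P=\frac{2A\nabla h-P\nabla h}h,\qquad
\nabla v\cdot\nabla h\ge-(hP)^{1/2}|\xi| .
\end{equation}
The sign of $b$ enters only through the last inequality.

\medskip\noindent\textbf{Step 1: a lower bound for $Z$.}
The field $h^sP^{k+1}\nabla h$ is $C^1$ and tangent to the boundary. Its
divergence is
\[
h^sP^{k+1}\bigl[v+2(k+1)\alpha-(k+1-s)P\bigr].
\]
Integration and H\"older's inequality give
\begin{equation}\label{eq:I}
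2(k+1)Z\ge(k+1-s)X-X^{1-1/r}V_+^{1/r}.
\end{equation}

\medskip\noindent\textbf{Step 2: the Hessian.}
For $P_\delta=P+\delta$ with $\delta>0$,
\[
\dv\bigl(h^sP_\delta^kA\nabla h\bigr)
=h^sP_\delta^k\Bigl[|A|^2+\nabla v\cdot\nabla h+sP\alpha
+k\frac P{P_\delta}\bigl(2|Ae|^2-P\alpha\bigr)\Bigr].
\]
Differentiating $\partial_\nu h=0$ along $\nabla h$ gives
$A\nabla h\cdot\nu=-\nabla h\cdot(D\nu)\nabla h$ on $\partial\Omega$. This is at
most $ChP$, and it is non-positive if $\Omega$ is convex.

We integrate, use \eqref{eq:basic}, and let $\delta\downarrow0$. Since
$k>-\frac12$, the terms quadratic in $A$ have a non-negative sum, to which
Fatou's lemma applies. The other terms are bounded uniformly in $\delta$. Hence
\[
\av{P^k(|A|^2+2k|Ae|^2)}\le(k-s)Z+CR .
\]
The expression $|A|^2+2k|Ae|^2$ is at least $\min\{1,2k+1\}|A|^2$, and also at
least $(2k+1)\alpha^2$. Since $Z^2\le X\av{P^k\alpha^2}\le XY$, we obtain
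\begin{equation}\label{eq:II}
Y\le C(X+R),\qquad (2k+1)Z^2\le\bigl((k-s)Z+CR\bigr)X .
\end{equation}

\medskip\noindent\textbf{Step 3: the Laplacian.}
Let $y=v_\pm+\eta P$, where $\eta=0$ if $k\ge0$ and $\eta\in(0,1)$ if $k<0$.
Integrating the divergence of $\pm h^sy^{k+1}\nabla h$ gives
\begin{equation}\label{eq:third}
0=\pm\av{y^{k+1}(v+sP)}
+(k+1)\Bigl\langle y^k\bigl[\mathbf 1_{\{\pm v>0\}}\nabla v\cdot\nabla h
\pm\eta P(2\alpha-P)\bigr]\Bigr\rangle ,
\end{equation}
where the last integrand is zero on $\{P=0\}$. For $k<0$, this follows by
replacing $y$ with $y+\delta$ and using dominated convergence, because
$y^k\le(\eta P)^k$ and $k+\frac12>0$.

For $k<0$ we also have $0\le y^{k+1}-v_\pm^{k+1}\le(\eta P)^{k+1}$. The terms
produced by $\eta$ are thus bounded by
\[
C\eta^{k+1}\av{P^{k+1}(|A|+P)}\le C\eta^{k+1}(X+Y).
\]
For every $k$, \eqref{eq:basic} gives
\[
y^k\,\mathbf 1_{\{\pm v>0\}}\nabla v\cdot\nabla h
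\ge-C_\eta h^{1/2}(P+|v|)^{k+1/2}|\xi| .
\]
Therefore \eqref{eq:third} implies
\[
V_\pm\le s_\mp X^{1/r}V_\pm^{1-1/r}+C\eta^{k+1}(X+Y)+C_\eta R .
\]
By Young's inequality and \eqref{eq:II}, for every $\omega>0$,
\begin{equation}\label{eq:III}
V_\pm\le\bigl((s_\mp)^r+\omega\bigr)X+C_\omega R .
\end{equation}

\medskip\noindent\textbf{Step 4: combination of the three estimates.}
We claim that $X\le CR$. Otherwise there are quantities satisfying
\eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III} with $X>0$ and $R/X\to0$. By
\eqref{eq:II}, a subsequence of $Z/X$ converges to a number $z$ with
\begin{equation}\label{eq:z}
(2k+1)z^2\le(k-s)z .
\end{equation}
By \eqref{eq:III}, $\limsup(V_+/X)^{1/r}\le s_-$. Since $s+s_-=s_+$, estimate
\eqref{eq:I} yields
\[
z\ge\frac{k+1-s_+}{2(k+1)}>0 .
\]
Consequently,
\[
(2k+1)z-(k-s)\ge\frac12+s-\frac{2k+1}{2k+2}\,s_+>0 ,
\]
because $s>-\frac12$. This contradicts \eqref{eq:z}. The claim, together with
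\eqref{eq:II} and \eqref{eq:III}, gives $\Sigma\le CR$.

\medskip\noindent\textbf{Step 5: absorption of the errors.}
We have $s+\frac12=\frac np+\frac s{p'}$ and $(k+\frac12)p'=r$. H\"older's
inequality gives
\[
R\le CD^{1/p}\Sigma^{1/p'}+\mathcal B .
\]
Since $\Sigma$ is finite, this finishes the proof when $\mathcal B=0$.

In general, put $f=h^{s+1}P^{k+1}$. By \eqref{eq:basic},
$|\nabla f|\le Cf^{1/2}(h^sP^k)^{1/2}(|A|+P)$. The trace inequality in
$W^{1,1}$ and H\"older's inequality give
\[
\mathcal B\le C\Sigma^{1/2}\Bigl(\int f\Bigr)^{1/2}+C\int f,\qquad
\int f\le X^{1-1/r}\Bigl(\int h^{n+p}\Bigr)^{1/r}.
\]
Thus $\Sigma\le CD+C\int h^{n+p}$. Ehrling's lemma, applied to $h^\theta$,
bounds the last integral by $\omega X+C_\omega(\int h)^{n+p}$ for any
$\omega>0$. This proves \eqref{eq:bernis}.

Finally, let $h\in W^{3,p}$ and $d<3p$. Approximate $\Delta h$ in $W^{1,p}$ by
smooth functions of mean zero, and solve the corresponding Neumann problems.
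This gives smooth functions with zero normal derivative that converge to $h$ in
$W^{3,p}\subset C(\Ob)$. The right side of \eqref{eq:bernis} converges, and
Fatou's lemma applies to the left side.
\end{proof}

\begin{remark}[Optimality]
On the torus, \eqref{eq:bernis} fails for every $n>0$ outside
\eqref{eq:range}, already for $b=0$. Replacing $h(x)$ by $h(lx)$ and letting
$l\to\infty$ shows that the mass term may be ignored.

For $n\le\frac{p-1}2$, take $h=\delta+\sin^2\pi x_1$. As $\delta\downarrow0$,
the first integral diverges and the right side stays bounded.

For $n\ge2p-1$, let $f$ be the periodic extension of $x_1(1-x_1)$, and let $h$
be its mollification at scale $\delta$. Then
$\int h^n|\nabla\Delta h|^p=O(\delta^{n-2p+1})$. The lower limit of the first
integral is at least $\int f^{n-2p}|f'|^{3p}$. This number is positive, and it
is infinite for $n=2p-1$.
\end{remark}

\section{The evolution problem: approximation, compactness, and existence}
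\label{sec:exist}

\subsection{The time-discrete problem}

Since $d<3p$, we can fix $q>\max\{1,d/2\}$ such that $W^{1,p}$ embeds compactly
in $L^q$. Choose $\kappa\in(0,1)$ with $W^{2,q}\subset C^{0,\kappa}(\Ob)$, and
set
\[
\beta(z)=z-z^{-d/\kappa},\qquad \Phi(z)=\int_1^z\beta,\qquad
E_\eps(h)=E(h)+\eps\int\Phi(h).
\]
Then $\beta$ is an increasing bijection from $(0,\infty)$ onto $\R$, and $\Phi$
is convex and non-negative. The parameter $\eps\in(0,1)$ will also be the time
step.

\begin{proposition}[Discrete solutions and uniform estimates]\label{prop:disc}
Let $h^0\in C^\infty(\Ob)$ be positive, with mass $M=\int h^0$. For $i\ge1$
there are positive functions $h^i\in W^{3,p}$ with $\partial_\nu h^i=0$ such
that
\[
w^i=\Delta h^i-\eps\beta(h^i),\qquad
J^i=\F(h^i,\nabla w^i)+\eps|\nabla w^i|^{p-2}\nabla w^i
\]
satisfy
\begin{equation}\label{eq:step}
\int(h^i-h^{i-1})\phi=\eps\int J^i\cdot\nabla\phi
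\qquad\text{for all }\phi\in W^{1,p}.
\end{equation}
Moreover, $\int h^i=M$ and, with $C=C(n,p,\Omega)$,
\begin{gather}
E_\eps(h^i)+\eps\int J^i\cdot\nabla w^i\le E_\eps(h^{i-1}),\label{eq:dE}\\
\int|\nabla(h^i)^\theta|^{3p}\le C\int(h^i)^n|\nabla w^i|^p+CM^{n+p}.
\label{eq:dB}
\end{gather}
\end{proposition}

\begin{proof}
\textbf{Step 1: the height as a function of $w$.}
For $w\in L^q$, consider the Neumann problem
\begin{equation}\label{eq:ell}
-\Delta h+\eps\beta(h)=-w .
\end{equation}
If $w$ is bounded, constant sub- and supersolutions give a positive solution.
Testing with $|\beta(h)|^{q-2}\beta(h)$ yields
$\eps\|\beta(h)\|_q\le\|w\|_q$. Hence $\|h\|_{W^{2,q}}$ and
$\int h^{-d/\kappa}$ are bounded in terms of $\eps$ and $\|w\|_q$. If $h$
attains its minimum $m$ at $x_0$, it follows that
\[
\int\bigl(m+C|x-x_0|^\kappa\bigr)^{-d/\kappa}dx\le C .
\]
This bounds $m$ from below.

By approximation, \eqref{eq:ell} has a positive solution
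$h=\mathcal Hw\in W^{2,q}$ for every $w\in L^q$. It is unique because $\beta$
is strictly increasing. Compactness and uniqueness show that $\mathcal H$ maps
weakly convergent sequences of $W^{1,p}$ to uniformly convergent ones. If
$w\in W^{1,p}$, elliptic regularity gives first $h\in W^{2,p}$ and then
$h\in W^{3,p}$. By convexity, every positive $g\in H^1\cap C(\Ob)$ satisfies
\begin{equation}\label{eq:convex}
E_\eps(g)\ge E_\eps(\mathcal Hw)+\int w(\mathcal Hw-g).
\end{equation}

\medskip\noindent\textbf{Step 2: one time step.}
Define $\mathcal A:W^{1,p}\to(W^{1,p})'$ by
\[
\av{\mathcal Aw,\phi}
=\eps\int\bigl(\F(\mathcal Hw,\nabla w)+\eps|\nabla w|^{p-2}\nabla w\bigr)
\cdot\nabla\phi+\int(h^{i-1}-\mathcal Hw)\phi .
\]
This operator is bounded and continuous. Apply \eqref{eq:convex} with
$g=h^{i-1}\pm\eta$, where $\eta=\frac12\min h^{i-1}$. We find
\[
\av{\mathcal Aw,w}\ge\eps^2\int|\nabla w|^p+\eta\Bigl|\int w\Bigr|-C ,
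\]
which is positive outside a ball of $W^{1,p}$.

Brouwer's theorem therefore gives a bounded sequence $w_l$ of Galerkin
solutions of $\mathcal Aw=0$, in increasing finite-dimensional subspaces with
dense union. Along a subsequence, $w_l\rightharpoonup w$ and
$\av{\mathcal Aw_l,w_l-w}\to0$. Since $\mathcal Hw_l\to\mathcal Hw$ uniformly
and $\F$ is monotone,
\[
\int\bigl(|\nabla w_l|^{p-2}\nabla w_l-|\nabla w|^{p-2}\nabla w\bigr)
\cdot\nabla(w_l-w)\longrightarrow0 .
\]
Thus $w_l\to w$ strongly, and $\mathcal Aw=0$. We set $w^i=w$ and
$h^i=\mathcal Hw$.

\medskip\noindent\textbf{Step 3: the estimates.}
The choice $\phi=1$ in \eqref{eq:step} gives conservation of mass. The choice
$\phi=w^i$, combined with \eqref{eq:convex}, gives \eqref{eq:dE}. Finally,
\[
\nabla w^i=\nabla\Delta h^i-b\nabla h^i,\qquad b=\eps\beta'(h^i)\ge0 .
\]
Theorem~\ref{thm:bernis} gives \eqref{eq:dB}, with a constant that does not
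depend on the size of $b$.
\end{proof}

\subsection{Smoothing in the degenerate norm}

Let $L=-\Delta$ with Neumann or periodic conditions. Fix an even real Schwartz
function $\varphi$ with $\varphi(0)=1$ whose Fourier transform is supported in
$[-1,1]$. Put $S_\delta=\varphi(\delta\sqrt L)$. Its kernel $K_\delta(x,y)$ is
smooth and symmetric, satisfies the Neumann condition, and has integral $1$ in
$y$.

The operator $S_\delta$ is a superposition of the wave propagators
$\cos(\sigma\sqrt L)$ with $|\sigma|\le\delta$. By finite speed of propagation,
$K_\delta(x,y)=0$ for $|x-y|>\delta$. For the same reason, if
$\operatorname{dist}(x,\partial\Omega)>2\delta$, then
$K_\delta(x,y)=\delta^{-d}K((x-y)/\delta)$ for a fixed $K\in C_c^\infty(\R^d)$.
Moreover,
\begin{equation}\label{eq:kernel}
|\nabla_x\Delta_x^lK_\delta(x,y)|\le C\delta^{-d-1-2l},\qquad l=0,1 .
\end{equation}
To see this, let $R_\delta=(1+\delta^2L)^{-m}$ with $2m>d/2+1$. Elliptic
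regularity and the Gagliardo--Nirenberg inequality give
\[
\|R_\delta f\|_\infty+\delta\|\nabla R_\delta f\|_\infty
\le C\delta^{-d/2}\|f\|_2 .
\]
By duality, $\|R_\delta\|_{L^1\to L^2}\le C\delta^{-d/2}$. The spectral theorem
gives $L^lS_\delta=\delta^{-2l}R_\delta T_\delta R_\delta$, with $T_\delta$
uniformly bounded on $L^2$. This proves \eqref{eq:kernel}.

\begin{lemma}[Smoothing adapted to the mobility]\label{lem:smooth}
Suppose that $h(t)$ is an admissible profile for a.e.\ $t$ and that
$\mathcal N_T(h)<\infty$. Then, as $\delta\downarrow0$,
\[
h^{n/p}\nabla\Delta S_\delta h\longrightarrow h^{n/p}\nabla\Delta h
\qquad\text{strongly in }L^p(Q_T).
\]
\end{lemma}

\begin{proof}
Let $g=|\nabla h^\theta|^{3p}+h^n|\nabla\Delta h|^p$. Fix a time at which $h$
is admissible and $g$ is integrable. We claim that, for small $\delta$,
\begin{equation}\label{eq:point}
h(x)^n|\nabla\Delta S_\delta h(x)|^p\le C\delta^{-d}\int_Og,\qquad
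O=\Omega_{2\delta}(x).
\end{equation}
Let $H=\sup_Oh$. We may assume $H>0$.

Suppose first that $h\ge H/2$ on $O$. For $x'$ near $x$, the function
$K_\delta(x',\cdot)$ is a test function in \eqref{eq:lap}. Since
$\Delta_xK_\delta=\Delta_yK_\delta$, we get
\begin{equation}\label{eq:commute}
\Delta S_\delta h(x')=\int K_\delta(x',y)v(y)\,dy .
\end{equation}
We differentiate and subtract the mean of $v$ on $O$. By \eqref{eq:kernel} and
Poincar\'e's inequality,
\[
|\nabla\Delta S_\delta h(x)|^p\le C\delta^{-d}\int_O|\nabla v|^p .
\]
As $h(x)\le2h$ on $O$, this gives \eqref{eq:point}.

Suppose next that $\inf_Oh<H/2$. Then the oscillation of $h^\theta$ on $O$ is
at least $(1-2^{-\theta})H^\theta$. Morrey's inequality gives
\[
H^{n+p}\le C\delta^{3p-d}\int_O|\nabla h^\theta|^{3p}.
\]
By \eqref{eq:kernel}, the left side of \eqref{eq:point} is at most
$CH^{n+p}\delta^{-3p}$. This proves \eqref{eq:point} in the second case.

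The right side of \eqref{eq:point} is a multiple of a mollification of $g$, so
it is uniformly integrable on $Q_T$. Where $h=0$, both functions in the lemma
vanish. At an interior point where $h>0$, formula \eqref{eq:commute} shows that
$\nabla\Delta S_\delta h$ is a standard mollification of $\nabla v$ for small
$\delta$. It therefore converges to $\nabla v$ almost everywhere. Vitali's
theorem concludes the proof.
\end{proof}

\begin{lemma}[Energy identity for an unidentified flux]\label{lem:chain}
Let $h\in C([0,T];L^2)\cap L^\infty(0,T;H^1)$ be as in Lemma~\ref{lem:smooth}.
Suppose that \eqref{eq:cont} holds with $J=h^{n/p}\Lambda$ for some
$\Lambda\in L^{p'}(Q_T)$. Then $h\in C([0,T];H^1)$ and
\begin{equation}\label{eq:chain}
E(h(t))+\int_{Q_t}J\cdot\nabla\Delta h=E(h(0))\qquad\text{for all }t\le T .
\end{equation}
\end{lemma}

\begin{proof}
Let $(\lambda_l,e_l)$ be the eigenpairs of $L$. By \eqref{eq:cont}, the
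coefficient $c_l=\int he_l$ is absolutely continuous, with
$c_l'=\int J\cdot\nabla e_l$. Multiply by
$\lambda_l\varphi(\delta\sqrt{\lambda_l})c_l$, integrate in time, and sum. The
series converge because $\varphi$ decays rapidly. We obtain
\[
\Bigl[\frac12\sum_l\lambda_l\varphi(\delta\sqrt{\lambda_l})c_l^2\Bigr]_0^t
=-\int_{Q_t}\Lambda\cdot h^{n/p}\nabla\Delta S_\delta h .
\]
The function $h$ is weakly continuous in $H^1$, so the left side tends to
$E(h(t))-E(h(0))$. Lemma~\ref{lem:smooth} gives the limit of the right side.
Identity \eqref{eq:chain} makes $E(h(t))$ continuous in $t$, and strong
continuity in $H^1$ follows.
\end{proof}

\subsection{Passage to the limit}

The next statement covers both the discrete scheme and sequences of exact
solutions.

\begin{proposition}[Closure of the flux law]\label{prop:closure}
Let $\F_j$ and $\F$ satisfy Assumption~\ref{ass:F} with the same constants,
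and let $\F_j\to\F$ locally uniformly. Let $h_j\ge0$ and $\xi_j$ be measurable
on $Q_T$, put $F_j=\F_j(h_j,\xi_j)$, and let $0\le\eps_j\to0$. Assume:
\begin{enumerate}[(a)]
\item $h_j(t)\to h(t)$ in $L^2$ uniformly on $[0,T]$, where
$h\in C([0,T];L^2)$, and
\[
\sup_t\|h_j(t)\|_{H^1}
+\int_{Q_T}\bigl(|\nabla h_j^\theta|^{3p}+h_j^n|\xi_j|^p\bigr)\le C ;
\]
\item for a.e.\ $t$, $h_j(t)$ is an admissible profile, and its function $v$ in
\eqref{eq:lap} equals $w_j+\eps_j\beta(h_j)$, where $\nabla w_j=\xi_j$ on
$\{h_j>0\}$;
\item $\int_{Q_t}F_j\cdot\nabla\phi\to\int(h(t)-h(0))\phi$ for all $t\le T$ and
$\phi\in C^\infty(\Ob)$;
\item $\limsup_j\bigl[E(h_j(T))+\int_{Q_T}F_j\cdot\xi_j\bigr]\le E(h(0))$.
\end{enumerate}
Then $h$ is a weak solution for $\F$, and $h_j(T)\to h(T)$ in $H^1$. The
quantity $\mathcal N_T(h)$ is at most the upper limit of the integrals in (a).
If $\F_j=\F$ is given by \eqref{eq:power}, then
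$h_j^{n/p}\xi_j\to h^{n/p}\nabla\Delta h$ strongly in $L^p(Q_T)$.
\end{proposition}

\begin{proof}
The conclusions identify all limits in terms of $h$, so we may pass to
subsequences freely.

\medskip\noindent\textbf{Step 1: preliminary limits.}
By \eqref{eq:W13p}, $h_j$ is bounded in $L^{n+p}(0,T;W^{1,3p})$. Ehrling's lemma
and (a) give $h_j\to h$ in $L^1(0,T;C(\Ob))$. Also
$h_j^\theta\rightharpoonup h^\theta$ in $L^{3p}(0,T;W^{1,3p})$, and
$h_j^{n/p}\to h^{n/p}$ in $L^p(Q_T)$ by Vitali's theorem.

As in \eqref{eq:flux}, write $F_j=h_j^{n/p}\Lambda_j$ with $\Lambda_j$ bounded
in $L^{p'}(Q_T)$. We may assume
\[
\Lambda_j\rightharpoonup\Lambda\ \text{ in }L^{p'}(Q_T),\qquad
h_j^{n/p}\xi_j\rightharpoonup G\ \text{ in }L^p(Q_T).
\]
Put $J=h^{n/p}\Lambda$. By (c), equation \eqref{eq:cont} holds. Define
$\xi=h^{-n/p}G$ on $\{h>0\}$, and $\xi=0$ elsewhere.

Egorov's theorem gives increasing sets $I_m\subset(0,T)$, whose union has full
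measure, such that $h_j\to h$ uniformly on $I_m\times\Ob$ and $h\le m$ there.
The sets
\[
U_m=\{(t,x)\in Q_T:\ t\in I_m,\ h(t,x)\ge1/m\}
\]
increase to $\{h>0\}$, up to a null set. For large $j$, we have
$1/(2m)\le h_j\le2m$ on $U_m$. Hence
\begin{equation}\label{eq:weakU}
\xi_j\rightharpoonup\xi\ \text{ in }L^p(U_m),\qquad
F_j\rightharpoonup J\ \text{ in }L^{p'}(U_m).
\end{equation}

\medskip\noindent\textbf{Step 2: identification of the third derivative.}
Let $O=\Omega_\rho(x)$, with $x$ in a countable dense subset of $\Ob$ and $\rho$
small and rational. Put
\[
I=\{t\in I_m:\ h(t)\ge1/m\text{ on }\overline O\}.
\]
On $I\times O$, the functions $\eps_j\beta(h_j)$ tend to zero uniformly, and
$\nabla w_j$ is bounded in $L^p$. Testing (b) with a fixed function in
$C_c^\infty(O)$ of integral one bounds a weighted mean of $w_j(t)$. Thus $w_j$
is bounded in $L^p(I;W^{1,p}(O))$.

Let $v$ be a weak limit. Then $\nabla v=\xi$ by \eqref{eq:weakU}. Multiply the
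identity in (b) by a bounded function of $t\in I$, integrate, and pass to the
limit. This shows that, for a.e.\ $t\in I$, \eqref{eq:lap} holds for all $\phi$
supported in $\Ob\cap B_\rho(x)$.

There are countably many choices of $m$ and $O$. By a partition of unity,
$h(t)$ is therefore admissible for a.e.\ $t$, and $\xi=\nabla\Delta h$. The
bound on $\mathcal N_T(h)$ follows by weak lower semicontinuity. Now
Lemma~\ref{lem:chain} applies. Together with (d) and the lower semicontinuity
of $E$, it gives
\begin{equation}\label{eq:limsup}
\limsup_j\int_{Q_T}F_j\cdot\xi_j\le E(h(0))-E(h(T))=\int_{Q_T}J\cdot\xi .
\end{equation}

\medskip\noindent\textbf{Step 3: one-sided comparison.}
Let $U$ be a measurable subset of some $U_m$, and let $\zeta\in L^p(U;\R^d)$.
By dominated convergence, $\F_j(h_j,\zeta)\to\F(h,\zeta)$ in $L^{p'}(U)$. As in
\eqref{eq:onesided},
\begin{equation}\label{eq:minty}
\int_U\bigl(F_j-\F_j(h_j,\zeta)\bigr)\cdot(\xi_j-\zeta)\ge0 .
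\end{equation}
The choice $\zeta=\xi$ and \eqref{eq:weakU} yield
\begin{equation}\label{eq:liminf}
\liminf_j\int_UF_j\cdot\xi_j\ge\int_UJ\cdot\xi .
\end{equation}
Apply this with $U=U_l\setminus U_m$, $l>m$. Since $F_j\cdot\xi_j\ge0$
everywhere, \eqref{eq:limsup} gives
\[
\limsup_j\int_{U_m}F_j\cdot\xi_j
\le\int_{Q_T}J\cdot\xi-\int_{U_l\setminus U_m}J\cdot\xi .
\]
As $l\to\infty$, the right side tends to $\int_{U_m}J\cdot\xi$, because
$J\cdot\xi$ is integrable and vanishes on $\{h=0\}$. We can therefore pass to
the limit in \eqref{eq:minty} with $U=U_m$:
\[
\int_{U_m}\bigl(J-\F(h,\zeta)\bigr)\cdot(\xi-\zeta)\ge0 .
\]
Take $\zeta=\xi\pm\sigma\chi$ with $\chi$ bounded, divide by $\sigma$, and let
$\sigma\downarrow0$. It follows that $J=\F(h,\xi)$ on each $U_m$. On $\{h=0\}$
both sides vanish. Hence $h$ is a weak solution.

\medskip\noindent\textbf{Step 4: strong convergence.}
By \eqref{eq:limsup} and \eqref{eq:liminf},
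$\int_{Q_T}F_j\cdot\xi_j\to\int_{Q_T}J\cdot\xi$. Then (d) and \eqref{eq:chain}
give $\limsup E(h_j(T))\le E(h(T))$, so $h_j(T)\to h(T)$ in $H^1$.

For \eqref{eq:power}, the convergence of the dissipation reads
\[
\int_{Q_T}|h_j^{n/p}\xi_j|^p\longrightarrow\int_{\{h>0\}}|G|^p .
\]
Lower semicontinuity forces $G=0$ on $\{h=0\}$. Uniform convexity of $L^p$ then
gives strong convergence.
\end{proof}

\begin{theorem}[Global existence and energy identity]\label{thm:exist}
Let $p>1$ and $d<3p$, and suppose that \eqref{eq:range} and
Assumption~\ref{ass:F} hold. Let $0\le h_0\in H^1(\Omega)$ and $M=\int h_0$.
There is a function $h$ on $[0,\infty)\times\Omega$, with $h(0)=h_0$, that is a
weak solution of \eqref{eq:main} on every $[0,T]$ and satisfies
\begin{equation}\label{eq:est}
\mathcal N_T(h)\le C\bigl(E(h_0)+T(1+M^{n+p})\bigr),\qquad
C=C(n,p,\Omega,c_0,c_1).
\end{equation}
Every weak solution belongs to $C([0,T];H^1)$, conserves mass, and satisfies
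\begin{equation}\label{eq:energy}
E(h(t))+\int_{Q_t}\F(h,\nabla\Delta h)\cdot\nabla\Delta h=E(h(0))
\qquad\text{for all }t\le T .
\end{equation}
\end{theorem}

\begin{proof}
The last assertion follows from \eqref{eq:cont}, \eqref{eq:flux} and
Lemma~\ref{lem:chain}.

For existence, choose smooth positive functions $h^0_j\to h_0$ in $H^1$. Then
choose $\eps_j\to0$ so fast that $E_{\eps_j}(h_j^0)\to E(h_0)$. Apply
Proposition~\ref{prop:disc} with $\eps=\eps_j$. On $((i-1)\eps_j,i\eps_j]$, set
\[
(h_j,w_j,J_j)=(h^i,w^i,J^i),\qquad\xi_j=\nabla w_j,
\]
and put $h_j(0)=h_j^0$. We check the hypotheses of
Proposition~\ref{prop:closure} with $\F_j=\F$. Hypothesis (b) holds by
construction. Summing \eqref{eq:dE} gives, for every $T$,
\begin{equation}\label{eq:sum}
E(h_j(T))+\int_{Q_T}\bigl(F_j\cdot\xi_j+\eps_j|\xi_j|^p\bigr)
\le E_{\eps_j}(h_j^0).
\end{equation}
Assumption~\ref{ass:F}, conservation of mass and \eqref{eq:dB} now give the
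bounds in (a). The upper limit of the integrals there is at most the right side
of \eqref{eq:est}.

By \eqref{eq:sum}, $J_j-F_j\to0$ in $L^{p'}(Q_T)$. As in \eqref{eq:flux}, $J_j$
is bounded in $L^\varrho(Q_T)$. Let $\hat h_j$ be the piecewise affine
interpolant of the $h^i$. It satisfies \eqref{eq:cont} with flux $J_j$. By the
Aubin--Lions--Simon theorem and a diagonal argument, a subsequence converges in
$C([0,T];L^2)$, for every $T$, to a function $h$ with $h(0)=h_0$.

Since $h_j(t)=\hat h_j(\eps_j\lceil t/\eps_j\rceil)$, the functions $h_j$ also
converge to $h$ in $L^2$, uniformly on $[0,T]$. This completes (a). Passing to
the limit in the equation for $\hat h_j$ gives (c), and \eqref{eq:sum} gives
(d). Proposition~\ref{prop:closure} finishes the proof.
\end{proof}

\section{The yield-stress limit}\label{sec:yield}

\begin{theorem}[Stability under changes of rheology]\label{thm:stab}
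Let $\F_N$ and $\F$ satisfy Assumption~\ref{ass:F} with the same constants,
and let $\F_N\to\F$ locally uniformly. Let $h_N$ be weak solutions for $\F_N$
with $h_N(0)\to h_0$ in $H^1$ and $\sup_N\mathcal N_T(h_N)<\infty$. Then a
subsequence converges in $C([0,T];L^2)$, and in $H^1$ at every time, to a weak
solution for $\F$ with datum $h_0$.
\end{theorem}

\begin{proof}
By \eqref{eq:energy} and conservation of mass, $h_N$ is bounded in
$L^\infty(0,T;H^1)$. By \eqref{eq:flux}, the fluxes are bounded in
$L^\varrho(Q_T)$. A subsequence therefore converges in $C([0,T];L^2)$. Take
$\xi_N=\nabla\Delta h_N$ and $\eps_N=0$. Hypotheses (a)--(c) of
Proposition~\ref{prop:closure} follow from Definition~\ref{def:sol}, and (d)
follows from \eqref{eq:energy}. Apply the proposition on each interval $[0,t]$.
\end{proof}

A Herschel--Bulkley liquid relates the shear rate $g\ge0$ to the shear stress by
\[
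\sigma\in g^{1/(p-1)}+\tau_0\operatorname{Sign}(g),\qquad
\operatorname{Sign}=\partial|\cdot| .
\]
We regularise the graph with the functions used in \cite{MNS}. Let $\psi_N$ be
the inverse of
\[
g\longmapsto g^{1/(p-1)}+\frac{2\tau_0}\pi\arctan(Ng).
\]

\begin{corollary}[Herschel--Bulkley films without slip]\label{cor:HB}
Let $d=2$, $p>2$ and $0\le h_0\in H^1(\Omega)$. Let $h_N$ be the solutions given
by Theorem~\ref{thm:exist} for the flux \eqref{eq:lub} with $\psi=\psi_N$. A
subsequence converges, as in Theorem~\ref{thm:stab}, to a weak solution for the
flux \eqref{eq:lub} with $\psi(\sigma)=(\sigma-\tau_0)_+^{p-1}$.
\end{corollary}

\begin{proof}
We have $(\sigma-\tau_0)_+^{p-1}\le\psi_N(\sigma)\le\sigma^{p-1}$. Hence
Assumption~\ref{ass:F} holds with $n=p+1$ and constants independent of $N$, and
\eqref{eq:est} bounds $\mathcal N_T(h_N)$. The functions $\psi_N$ decrease
pointwise to $\psi$, and the convergence is locally uniform by Dini's theorem.
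Theorem~\ref{thm:stab} applies.
\end{proof}

\begin{remark}[Limitations]
The interval \eqref{eq:range} is optimal for the Bernis inequalities. We make
no claim about existence outside it. In particular, the no-slip Newtonian and
Bingham films, for which $p=2$ and $n=3$, lie at the excluded upper endpoint.
Uniqueness and the speed of propagation of the support are not addressed.
\end{remark}

\end{document}
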